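\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Velocity bounds below the electric rate]{Velocity bounds below the electric rate for quantum walks in periodic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

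\begin{abstract}
We consider one-dimensional discrete-time quantum walks with transmission parameter $t\in(0,1)$ in a local field of period $n$. For the linear (electric) field, Abdul-Rahman and Stolz bounded the velocity of a walker started at the origin by $(4t)^n$, and the exact scale is now known to be $t^n$. We show that other periodic fields do exponentially better: for every $t$ there are explicit $n$-periodic fields with velocity $O(\kappa^n)$, where $\kappa<t$. We also prove lower bounds valid for all periodic fields. The best possible $\kappa$ lies between $te^{-(1-t)}$ and $te^{-(1-t)/24}$, and it equals
$\frac t2\big(1+\frac{\pi^2+o(1)}{24\log(1/t)}\big)$ as $t\to0$. Corresponding results hold for all moments of the position.
\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

Quantum walks are the unitary counterparts of random walks. They serve as building blocks for quantum algorithms and simulations, and they are among the simplest systems in which the effect of an external field on transport can be analyzed rigorously. This paper concerns walks on $\Z$ with two internal states, of the form
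\[
U=\D U_t .
\]
Here $U_t$ is a translation invariant five-diagonal unitary of CMV type with transmission parameter $t\in(0,1)$, and the local field $\D$ is a diagonal unitary. The mathematical study of such operators goes back to \cite{BHJ}.

In a periodic field the motion is ballistic \cite{AVWW,DFO}, and one may ask how slow it can be made. Abdul-Rahman and Stolz \cite[Theorem 3.2]{AS} proved that the linear, or electric, field of period $n$ reduces the velocity of a walker started at the origin to at most $(4t)^n$. They conjectured that the true scale is $t^n$. Building on the dispersion relations found in \cite{CRW}, Abdul-Rahman, Cedzich, Stolz and Werner \cite{ACSW} confirmed this: the maximal velocity in the linear field is exactly $t^n$. The same number is the infimal Lieb--Robinson velocity \cite{ACS}. Abdul-Rahman, Jackson and Ong \cite{AJO} proved bounds for general periodic coins. These include a phase-independent lower bound on the maximal velocity that captures the scale of the electric examples. For Schr\"odinger operators with large periodic potentials, see \cite{ADFS,AFFL}.

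These results suggest that $t^n$ is the best that a field of period $n$ can achieve. This is true for the maximal velocity over all initial states (Proposition \ref{prop:max}). We show that it is false, by an exponential factor and for every $t$, for the velocity defined in \cite{AS}. Theorem \ref{thm:slow} gives $n$-periodic fields with velocity $O(\kappa^n)$ for some $\kappa<t$. For instance, if $t\le 1/2$, the phases $\theta_x$ that solve Kepler's equation
\[
\theta_x-\frac{\sin\theta_x}{4(1-t^2)}=\frac{2\pi x}{n}
\]
give $\kappa=te^{-1/24}$. Theorem \ref{thm:rate} concerns the best $\kappa$ over all periodic fields. It determines $\log(t/\kappa)$ up to an absolute constant factor for all $t$, and it gives the first two terms of $\kappa$ as $t\to0$. The leading term is $t/2$.

The mechanism is as follows. In a slowly varying field each Bloch wave lives in one part of the period, and it moves by tunneling through the rest. Making the field steeper near the origin thickens the barrier for the waves that live there. Other waves become faster, but their overlap with the initial state is exponentially small. The description of band widths by tunneling actions is familiar from adiabatic Schr\"odinger operators, see e.g.\ \cite{FK}. Our lower bounds use a spatially resolved version of the Thouless formula, whose ergodic form for unitary band matrices is in \cite{J,S}.

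Section \ref{sec:setup} introduces the model and its transfer matrices, and Section \ref{sec:main} states the results. Section \ref{sec:upper} proves the upper bounds and Section \ref{sec:lower} the lower bounds. The appendices contain auxiliary lemmas and the proof of Proposition \ref{prop:max}.

\section{General setup}\label{sec:setup}

We use the model of \cite{AS}. The space $\C^2\otimes\ell^2(\Z)$ is identified with $\ell^2(\Z)$ through $\delta_{2m}=|\!\uparrow\rangle\otimes|m\rangle$ and $\delta_{2m+1}=|\!\downarrow\rangle\otimes|m\rangle$. Throughout,
\[
0<t<1,\qquad r=\sqrt{1-t^2},\qquad L=\log(1/t),\qquad 1\le p<\infty,
\]
and $\T$ is the unit circle. One step of the walk is $U=\D VW$, where
\[
W=\bigoplus_{m\in\Z}\begin{pmatrix}r&t\\-t&r\end{pmatrix}_{2m,2m+1},\qquad
V=\bigoplus_{m\in\Z}\begin{pmatrix}r&t\\-t&r\end{pmatrix}_{2m-1,2m},\qquad
\D\delta_x=d_x\delta_x,\quad d_x=e^{i\theta_x}.
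\]
The field is \emph{$n$-periodic} if $d_{x+n}=d_x$ for all $x$. It is \emph{linear} of period $n$ if $d_x=\beta\alpha^x$, where $|\beta|=1$ and $\alpha$ is a primitive $n$-th root of unity.

Let $X$ be multiplication by $|m|$ at the site $m$. For a finitely supported unit vector $\Psi$ put
\[
v_p(\D,\Psi)=\lim_{N\to\infty}\frac1N\langle U^N\Psi,X^pU^N\Psi\rangle^{1/p},
\qquad
v_p(\D)=\max_{\varphi\in\C^2,\ \|\varphi\|=1}v_p(\D,\varphi\otimes|0\rangle).
\]
The velocity of \cite{AS} is $v_1(\D,\varphi\otimes|0\rangle)$, and the theorem proved there bounds $v_1(\D)$. The \emph{maximal velocity} is $v_{\max}(\D)=\sup_\Psi v_p(\D,\Psi)$.

Let $\D$ be $n$-periodic. A \emph{Bloch wave} with quasimomentum $k$ and quasienergy $\omega$ is a sequence $\psi$ with
\[
U\psi=e^{i\omega}\psi,\qquad \psi(x+2n)=e^{ik}\psi(x),\qquad \sum_{x=0}^{2n-1}|\psi(x)|^2=1 .
\]
For each $k$ there are $2n$ Bloch waves $\psi_{j,k}$ that are orthonormal on $[0,2n)$. They and their quasienergies $\omega_j(k)$ can be chosen real analytic in $k\in\R$. We use the following standard fact \cite[Theorem 4]{AVWW}, see also \cite[Section 9]{DFO}. The position at time $N$, divided by $N$, converges in law to the spectral distribution in the state $\Psi$ of the operator that multiplies $\psi_{j,k}$ by $-n\omega_j'(k)$. The rescaled positions are bounded, so
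\begin{equation}\label{eq:floquet}
v_p(\D,\Psi)^p=\int_0^{2\pi}\sum_{j=1}^{2n}|n\omega_j'(k)|^p\,|\langle\psi_{j,k},\Psi\rangle|^2\,\frac{dk}{2\pi},
\qquad v_{\max}(\D)=\max_{j,k}n|\omega_j'(k)| .
\end{equation}

The transfer matrices are
\[
A_x(\omega)=H\exp\Big(\frac i2(\omega-\theta_x+\pi)J\Big),\qquad
H=\frac1t\begin{pmatrix}1&r\\r&1\end{pmatrix},\qquad J=\diag(1,-1).
\]
Changing $\theta_x$ by $2\pi$ only changes the sign of $A_x$. These matrices belong to $SU(1,1)$, whose elements satisfy $B^*JB=J$ and $1\le|B_{11}|\le\|B\|=\|B^{-1}\|\le2|B_{11}|$. For an interval $I$, let $T_I(\omega)$ be the product of the $A_x(\omega)$ over the integers $x\in I$, with larger indices on the left. The discriminant is $\Delta=\tr T_{[0,n)}$, computed with $n$-periodic $\theta_x$. It is unchanged by integer translations of $[0,n)$. Since $A_x'=\frac i2A_xJ$, every interval $I$ of $n$ consecutive integers gives
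\begin{equation}\label{eq:Dprime}
|\Delta'|\le\sum_{x\in I}\|T_{I\cap[x,\infty)}\|\,\|T_{I\cap(-\infty,x)}\| .
\end{equation}

\begin{lem}\label{lem:bloch}
Let $\D$ be $n$-periodic.
\begin{enumerate}
\item[(i)] To each Bloch wave $\psi$ correspond vectors $\xi_x\in\C^2$ and numbers $c_x\in\T$ with
\[
\xi_{x+1}=c_xA_x(\omega)\xi_x,\qquad |\psi(x)|^2\le\|\xi_x\|^2\le2,\qquad \|\xi_0\|^2\le2\big(|\psi(0)|^2+|\psi(1)|^2\big).
\]
\item[(ii)] There is $k_0\in\R$ such that $\omega$ is a quasienergy at $k$ if and only if $|\Delta(\omega)|=2|\cos\frac{k-k_0}2|$. Its multiplicity is at most two. For $\psi=\psi_{j,k}$ and every $x\in\Z$,
\begin{equation}\label{eq:current}
|\Delta'(\omega_j(k))|\,|\omega_j'(k)|=\Big|\sin\frac{k-k_0}2\Big|,\qquad |\omega_j'(k)|\le\|\xi_x\|^2 .
\end{equation}
\item[(iii)] Up to a constant unimodular factor, $\Delta(\omega)=t^{-n}e^{-in\omega/2}P(e^{i\omega})$, where
\begin{equation}\label{eq:P}
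P(z)=\sum_{S\subset\Z/n\Z}r^{|\partial S|}z^{n-|S|}\prod_{x\in S}(-d_x)
\end{equation}
and $|\partial S|$ counts the $x$ for which exactly one of $x,x+1$ lies in $S$. For a linear field, $P(z)=z^n-\beta^n$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:aux}. The polynomial \eqref{eq:P} is the partition function of an Ising ring. The link between such partition functions and CMV discriminants appears in \cite{DMY}.

\section{Main Results}\label{sec:main}

\subsection{The maximal velocity and the linear field}

We first record the benchmark.

\begin{prop}\label{prop:max}
Let $\D$ be $n$-periodic and let $\Psi_0=\varphi\otimes|0\rangle$ be a unit vector.
\begin{enumerate}
\item[(a)] $v_{\max}(\D)\ge t^n$, with equality if and only if $P(z)-z^n$ is constant.
\item[(b)] Equality holds for every $t\in(0,1)$ if and only if $\D$ is linear of period $n$. In that case $v_1(\D,\Psi_0)=\frac2\pi\arcsin(t^n)$.
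\item[(c)] In every case, $v_1(\D,\Psi_0)\ge\frac2\pi\big(\frac t{1+r}\big)^n$.
\end{enumerate}
\end{prop}

The equality $v_{\max}=t^n$ for linear fields is due to \cite{ACSW}. The inequality in (a) should be regarded as a version of \cite[Theorem C.1]{AJO} for the present model. We include a proof in Appendix \ref{app:max}, together with the case of equality.

The argument of \cite{AS} bounds the quantity $\limsup_N N^{-1}\|U^{-N}XU^N-X\|$, which is at least $v_{\max}(\D)$. By (a), no bound below $t^n$ can be obtained through this operator norm.

\subsection{Velocity bounds in slowly modulated fields}

Call a measurable function $\sigma$ \emph{admissible} if it is even, $2\pi$-periodic, bounded between two positive constants, and has integral one over a period. Define $\phi:\R\to\R$ by
\[
\int_0^{\phi(u)}\sigma(y)\,dy=u .
\]
Then $\phi$ is odd, increasing and Lipschitz, and $\phi(u+1)=\phi(u)+2\pi$. For coprime $q,n\in\N$, choose $0\le l<q$ with $ln\equiv-1\pmod q$ and set
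\begin{equation}\label{eq:field}
\theta_x=\frac{2\pi lx+\phi(x/n)}{q}.
\end{equation}
This field is $n$-periodic, because $\theta_{x+n}-\theta_x=2\pi(ln+1)/q$. For $q=1$ it is simply $\theta_x=\phi(x/n)$. For constant $\sigma$ it is a linear field.

\begin{thm}\label{thm:slow}
Let $t\in(0,1)$ and $1\le p<\infty$. The constants $C$ below do not depend on $n$.
\begin{enumerate}
\item[(a)] There are $\kappa<t$ and an admissible $\sigma$ such that, for every $n\in\N$, the field $\theta_x=\phi(x/n)$ satisfies $v_p(\D)\le C\kappa^n$.
\item[(b)] Let $t^q\le1/2$ and $\sigma(y)=\frac1{2\pi}\big(1-\frac{\cos y}{4p(1-t^{2q})}\big)$. For every $n$ coprime to $q$, the field \eqref{eq:field} satisfies
\[
v_p(\D)\le C\big(te^{-1/(24pq)}\big)^n .
\]
\item[(c)] For every $a\in(0,1/2)$ there are $\kappa<t$, $q\in\N$ and an admissible $\sigma$ with the following property. For every $n$ coprime to $q$, the field \eqref{eq:field} satisfies $v_p(\D,\Psi)\le C\kappa^n$ for all $\Psi$ supported in $\{x:\dist(x,n\Z)\le an\}$.
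\end{enumerate}
\end{thm}

Part (c) shows that the gain is not tied to the origin, since the initial state may occupy any fixed proper fraction of every period. By Proposition \ref{prop:max}(a), it fails for $a=1/2$.

\subsection{The optimal rate}

Let $v_p^*(n)$ be the infimum of $v_p(\D)$ over all fields of period at most $n$, and put
\[
\kappa_p^-(t)=\liminf_{n\to\infty}v_p^*(n)^{1/n},\qquad \kappa_p^+(t)=\limsup_{n\to\infty}v_p^*(n)^{1/n}.
\]

\begin{thm}\label{thm:rate}
Let $1\le p<\infty$.
\begin{enumerate}
\item[(a)] For every $t\in(0,1)$,
\[
\max\Big\{t^{1+\frac1{2p+1}},\ \frac t{1+r}\Big\}\le\kappa_p^-(t)\le\kappa_p^+(t)\le t\,e^{-\frac{1-t}{24p}} .
\]
In particular, $te^{-(1-t)}\le\kappa_1^\pm(t)\le te^{-(1-t)/24}$.
\item[(b)] As $t\to0$,
\[
\kappa_p^\pm(t)=\frac t2\Big(1+\frac{p\pi^2+o(1)}{24\log(1/t)}\Big).
\]
The same holds if the infimum is restricted to $n$-periodic fields.
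\end{enumerate}
\end{thm}

The proofs have two steps.
\begin{itemize}
\item[]\emph{Step 1: (A tunneling bound)} For the fields \eqref{eq:field} we bound the velocity by an explicit functional of $\sigma$ (Proposition \ref{prop:tunnel}). Suitable choices of $\sigma$ give Theorem \ref{thm:slow} and the upper bounds in Theorem \ref{thm:rate}.
\item[]\emph{Step 2: (A constraint on all periodic fields)} Every sequence of fields with exponentially small velocity has a limiting local density of states, and its logarithmic potential satisfies a similar tunneling inequality (Proposition \ref{prop:constraint}). This gives the lower bounds.
\end{itemize}

\begin{rem}
At a fixed $t$ we do not determine the exact optimal rate, and we do not prove that $\kappa_p^-(t)=\kappa_p^+(t)$. The logarithmic term in (b) shows that neither of them is an algebraic function of $t$.
\end{rem}

\section{An upper bound for slowly modulated fields}\label{sec:upper}

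\subsection{The tunneling bound}

Fix $q\in\N$, put $\tau=t^q$ and $\vt_0=2\arcsin\tau$, and define
\[
g(\vt)=\arcosh\max\Big\{1,\frac{|\sin(\vt/2)|}{\tau}\Big\}.
\]
This function is continuous, even and $2\pi$-periodic. It vanishes on $[0,\vt_0]$ and is strictly increasing on $[\vt_0,\pi]$. For $0\le b<\pi$ let
\begin{gather*}
G(\vt)=(g*\sigma)(\vt)=\int_{-\pi}^{\pi}g(\vt-y)\sigma(y)\,dy,\qquad
R_b(\vt)=\int_b^{\max\{b,\vt\}}g(\vt-y)\sigma(y)\,dy,\\
E_b(\sigma)=\min_{0\le\vt\le\pi}\Big(G(\vt)+\frac2pR_b(\vt)\Big).
\end{gather*}

\begin{prop}\label{prop:tunnel}
Let $\sigma$ be admissible, $a=\int_0^b\sigma$ and $E<E_b(\sigma)$. There is $C$ such that, for all $n$ coprime to $q$, the field \eqref{eq:field} satisfies
\[
v_p(\D,\Psi)\le Ce^{-nE/q}
\]
for all $\Psi$ supported in $\Lambda=\{x:\dist(x,n\Z)\le an+1\}$. In particular, for $b=0$ this bounds $v_p(\D)$.
\end{prop}

\begin{proof}
Let $B(\omega,y)$ be the matrix $T_{[0,q)}(\omega)$ for the phases $(2\pi lx+y)/q$. These form a linear field of period $q$, so Lemma \ref{lem:bloch}(iii) gives
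\[
|\tr B(\omega,y)|=2\tau^{-1}|\sin((q\omega-y)/2)|.
\]
Hence $B(\omega,y)$ has spectral radius $e^{g(q\omega-y)}$. For the field \eqref{eq:field} we have, uniformly in $m$ and $\omega$,
\begin{equation}\label{eq:blocks}
T_{[mq,(m+1)q)}(\omega)=\pm B\big(\omega,\phi(mq/n)\big)+O(1/n).
\end{equation}

Consider a Bloch wave with quasienergy $\omega$, and let $\vt\in[-\pi,\pi]$ be congruent to $q\omega$ modulo $2\pi$. We treat $\vt\ge0$. The other case is its mirror image, since $g$ and $\sigma$ are even. The function $h(u)=g(\vt-\phi(u))$ has period one. Modulo one, it is positive exactly on the interval $(u_-,u_+)$ given by
\[
\phi(u_-)=\vt+\vt_0-2\pi,\qquad \phi(u_+)=\vt-\vt_0 .
\]
On this interval it first increases and then decreases, and its integral is $G(\vt)$.

Fix $\eps>0$. We claim that if $x/n\in u+\Z$ with $u\in[u_-,u_+]$, then
\begin{equation}\label{eq:decay}
\|\xi_x\|\le C\exp\Big(3\eps n-\frac nq\min\Big\{\int_{u_-}^uh,\ \int_u^{u_+}h\Big\}\Big),
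\end{equation}
with $C$ independent of $n$, $x$ and the wave. Since $\|\xi_x\|\le\sqrt2$, we may assume that $n$ is large. Also, moving $x$ by a bounded amount changes $\|\xi_x\|$ by a bounded factor.

The points of $[u_-,u_+]$ where $h\ge\eps$ form a subinterval, possibly empty. If $u$ lies outside it, the minimum is at most $\eps$ and there is nothing to prove. Otherwise apply Lemma \ref{lem:cone} to the blocks \eqref{eq:blocks} within the corresponding range of indices, with the compact set $\{B(\omega,y):g(q\omega-y)\ge\eps\}$. Signs and the factors $c_x$ do not affect norms. At both ends of the range $\|\xi\|\le\sqrt2$, and the sums in the lemma are Riemann sums for $\frac nq\int h$. The lemma, the passage to the subinterval and the Riemann approximation each cost at most $\eps n+O(1)$ in the exponent. This proves \eqref{eq:decay}.

Now choose $x$ within a bounded distance of the point where the two integrals in \eqref{eq:decay} agree. By \eqref{eq:current},
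\begin{equation}\label{eq:speed}
|\omega_j'(k)|\le Ce^{6\eps n-nG(\vt)/q}.
\end{equation}
Next we show that
\begin{equation}\label{eq:weight}
\sup_{x\in\Lambda}|\psi(x)|^2\le Ce^{6\eps n-2nR_b(\vt)/q}.
\end{equation}
If $\vt\le b+\vt_0$, then $R_b(\vt)=0$ and this is trivial. Otherwise
\[
\phi(u_-)\le-(\vt-\vt_0)<-b\le b<\vt-\vt_0=\phi(u_+).
\]
For $|u|\le a$ we have $|\phi(u)|\le b$. The two integrals in \eqref{eq:decay} are therefore at least $\int_b^{\vt-\vt_0}g(\vt\pm y)\sigma(y)\,dy$, respectively. Both are at least $R_b(\vt)$, because
\[
\sin^2\frac{\vt+y}2-\sin^2\frac{\vt-y}2=\sin\vt\sin y\ge0 .
\]
This gives \eqref{eq:weight}.

Finally put $\widehat\Psi_k(x)=\sum_me^{-imk}\Psi(x+2nm)$ for $0\le x<2n$. Then
\[
|\langle\psi_{j,k},\Psi\rangle|^2\le2n\,\sup_\Lambda|\psi_{j,k}|^2\,\|\widehat\Psi_k\|^2,\qquad \int_0^{2\pi}\|\widehat\Psi_k\|^2\frac{dk}{2\pi}=1 .
\]
Inserting \eqref{eq:speed} and \eqref{eq:weight} in \eqref{eq:floquet} gives
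\[
v_p(\D,\Psi)^p\le Cn^{p+2}\exp\big(6(p+1)\eps n-pnE_b(\sigma)/q\big).
\]
As $\eps$ is arbitrary, the proposition follows.
\end{proof}

\subsection{A proof of Theorem \ref{thm:slow}}

We need the Fourier coefficients $\hat g(m)=\frac1{2\pi}\int_{-\pi}^\pi g(\vt)\cos(m\vt)\,d\vt$. For real $w$, Jensen's formula gives
\[
\arcosh\max\{1,|w|\}=\frac12\int_0^{2\pi}\log|4w^2-4\cos^2k|\,\frac{dk}{2\pi}.
\]
Take $w=\sin(\vt/2)/\tau$ and $y_k=2\arcsin(\tau\cos k)$. Then $\tau^2|4w^2-4\cos^2k|=|e^{i\vt}-e^{iy_k}|\,|e^{i\vt}-e^{-iy_k}|$ and $y_{k+\pi}=-y_k$. Hence
\[
g(\vt)=\log\frac1\tau+\int_0^{2\pi}\log|e^{i\vt}-e^{iy_k}|\,\frac{dk}{2\pi},
\]
and so
\begin{equation}\label{eq:ghat}
\hat g(0)=\log\frac1\tau,\qquad \hat g(m)=-\frac1{2m}\int_0^{2\pi}\cos(my_k)\frac{dk}{2\pi}\quad(m\ge1),\qquad \hat g(1)=-\frac{1-\tau^2}2 .
\end{equation}
By Proposition \ref{prop:tunnel}, we obtain a rate $\kappa<t$ whenever $E_b(\sigma)>\log(1/\tau)$.

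\smallskip
\noindent\emph{Parts (a) and (c).} Suppose that $b+\vt_0<\pi$, and that $\sigma_1$ is a bounded even periodic function of mean zero with
\begin{equation}\label{eq:pert}
g*\sigma_1>0\quad\text{on }[0,b+\vt_0].
\end{equation}
By continuity this persists on $[0,\vt_1]$ for some $\vt_1\in(b+\vt_0,\pi)$. For small $\eps>0$ take $\sigma=\frac1{2\pi}+\eps\sigma_1$. Then $G=\log(1/\tau)+\eps\,g*\sigma_1$ exceeds $\log(1/\tau)$ on $[0,\vt_1]$. On $[\vt_1,\pi]$ we have $G\ge\log(1/\tau)-O(\eps)$ and $R_b\ge\frac1{4\pi}\int_0^{\vt_1-b}g>0$. Thus $E_b(\sigma)>\log(1/\tau)$ for small $\eps$. It remains to arrange \eqref{eq:pert}.

For (a), take $q=1$, $b=0$ and $\sigma_1=\frac1{2\pi}-\chi$, where $\chi$ is the uniform probability density on a short arc centered at $0$. Then $g*\sigma_1=L-g*\chi$. As the arc shrinks, $g*\chi$ tends to zero uniformly on $[0,\vt_0]$, so \eqref{eq:pert} holds.

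For (c), fix $2\pi a<b<b'<\pi$ and an even trigonometric polynomial $f$ of mean zero that is positive on $[0,b']$. For large $q$ we have $\vt_0<b'-b$, and by \eqref{eq:ghat} also $\hat g(m)\ne0$ for $1\le m\le\deg f$. Hence $f=g*\sigma_1$ for an even trigonometric polynomial $\sigma_1$ of mean zero, and \eqref{eq:pert} holds. Finally, $\int_0^b\sigma>a$ for small $\eps$.

\smallskip
\noindent\emph{Part (b).} Here $\tau\le1/2$, so $\sigma\ge\frac1{3\pi}$. By \eqref{eq:ghat}, $G(\vt)=\log(1/\tau)+\frac1{8p}\cos\vt$. Let $g_*\le g$ be the function $g$ for $\tau=1/2$. Then
\[
G(\vt)+\frac2pR_0(\vt)\ge\log\frac1\tau+\frac{F(\vt)}p,\qquad F(\vt)=\frac{\cos\vt}8+\frac2{3\pi}\int_0^\vt g_* .
\]
On $[\pi/3,\pi]$ the function $g_*(\vt)=\arcosh(2\sin(\vt/2))$ is concave and increasing, with $g_*(\pi/3)=0$ and $g_*(\pi/2)=\log(1+\sqrt2)>0.88$.

On $[0,\pi/3]$ we have $F\ge1/16$. For $\vt=\frac\pi3+\frac\pi6s$ with $0\le s\le1$, concavity of $\cos$ and of $g_*$ gives
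\[
F(\vt)\ge\frac{1-s}{16}+0.048\,s^2\ge\frac1{16}-\frac{1}{1024\cdot0.048}>0.042>\frac1{24}.
\]
On $[\pi/2,\pi]$ we have $F'\ge-\frac18+\frac2{3\pi}\cdot0.88>0$. Therefore $E_0(\sigma)>\log(1/\tau)+\frac1{24p}$, which proves (b). \qed

\subsection{The upper bounds in Theorem \ref{thm:rate}}

For (a), take $q=\lfloor1/(1-t)\rfloor$. Then $1/q\ge1-t$ and $t^q<(1+1/q)^{-q}\le1/2$. Any $q$ consecutive integers include one coprime to $q$. So Theorem \ref{thm:slow}(b) gives $\kappa_p^+(t)\le te^{-(1-t)/(24p)}$.

For (b), take $q=1$ and $b=0$, so that every period $n$ is available. The functions $G$ and $R_0$ are nonnegative and linear in $\sigma$. Thus $E_0\big((1-\eps)\sigma+\frac\eps{2\pi}\big)\ge(1-\eps)E_0(\sigma)$, and
\[
\kappa_p^+(t)\le e^{-E_0(\sigma)}
\]
holds for every bounded even probability density $\sigma$, even one that vanishes somewhere. Let $L\ge1$ and
\[
s(y)=-\log\cos\frac y2,\qquad \lambda=1+L^{-1/2},\qquad M=\frac L{\lambda p}.
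\]
For $|y|<\pi$, let $\sigma(y)=s'(|y|)/(2M)$ if $s(|y|)\le M$, and $\sigma(y)=0$ otherwise. Then $\sigma\le e^M/(4M)$. In the variable $w=s(y)$, the measure $\sigma(y)\,dy$ on $[0,\pi)$ becomes $dw/(2M)$ on $[0,M]$.

Put $\tilde g(\vt)=L+\log|2\sin(\vt/2)|$. Since $\arcosh y\ge\log(2y)-y^{-2}$ for $y\ge1$, we have
\[
g(\vt)\ge\tilde g(\vt)-\min\{1,\,t^2/\sin^2(\vt/2)\}.
\]
The last term has integral $O(t)$. Let $\tilde G$ and $\tilde R$ be $G$ and $R_0$ computed with $\tilde g$ in place of $g$. Then $G\ge\tilde G-O(e^{-\sqrt L/2})$, because $te^M\le e^{-\sqrt L/2}$, and likewise for $R_0$.

Write $s=s(\vt)$. From $\sin\frac{\vt-y}2\sin\frac{\vt+y}2=e^{-2w}-e^{-2s}$ we get
\[
\tilde G(\vt)=L+\log2+\frac1{2M}\int_0^M\log|e^{-2w}-e^{-2s}|\,dw .
\]
Both $\tilde G$ and $\tilde R$ increase with $\vt$ once $s\ge M$, so we may assume $s\le M$. We use
\[
-\int_0^\infty\log(1-e^{-2w})\,dw=\frac{\pi^2}{12},\qquad
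-\int_0^s\log(1-e^{-2w})\,dw\le-\int_0^s\log(1-e^{-w})\,dw\le2\sqrt s .
\]
The last bound follows from $-\log(1-e^{-w})\le\log(1+1/w)\le w^{-1/2}$. Since
\[
\log|e^{-2w}-e^{-2s}|=-2\min\{s,w\}+\log(1-e^{-2|s-w|}),
\]
we obtain
\[
\tilde G(\vt)\ge L+\log2-s+\frac{s^2}{2M}-\frac{\pi^2}{24M}-\frac{\sqrt s}M .
\]
For $0\le y\le\vt$ we have $2\sin\frac{\vt-y}2\ge\cos\frac y2-\cos\frac\vt2=e^{-w}-e^{-s}$. Therefore
\[
\frac2p\tilde R(\vt)\ge\frac1{pM}\int_0^s\big(L+\log(e^{-w}-e^{-s})\big)\,dw\ge\lambda s-\frac{s^2}{2pM}-\frac{2\sqrt s}{pM}.
\]
Add the two bounds. Using $p\ge1$ and $(\lambda-1)s-3\sqrt s/M\ge-9/(4(\lambda-1)M^2)$, we arrive at
\[
E_0(\sigma)\ge L+\log2-\frac{p\pi^2}{24L}-O(L^{-3/2}).
\]
This is the upper bound in (b). \qed

\section{A lower bound for arbitrary periodic fields}\label{sec:lower}

\subsection{The limiting local density of states}

Let $\mu$ be a probability measure on $[-\frac12,\frac12]\times\T$ whose first marginal is Lebesgue measure. For an interval $Y\subset[-\frac12,\frac12]$ put
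\[
\gamma_Y(\zeta)=\int_{Y\times\T}\log\frac{|\zeta-w|}t\,d\mu(u,w),\qquad \gamma=\gamma_{[-1/2,1/2]} .
\]
We write $Y(u)$ for the interval between $0$ and $u$. On $\T$ we have $\gamma_Y\le|Y|(L+\log2)$.

\begin{prop}\label{prop:constraint}
Suppose that for infinitely many $n$ there is an $n$-periodic field with $v_p(\D)\le e^{-cn}$. Then there is a measure $\mu$ as above such that
\begin{align}
\gamma_Y(\zeta)&\ge0&&\text{for all intervals $Y$ and all }|\zeta|\ge1,\label{eq:pos}\\
\gamma(z)+\frac2p\gamma_{Y(u)}(z)&\ge c&&\text{for all }(u,z)\in\supp\mu .\label{eq:constraint}
\end{align}
\end{prop}

\begin{proof}
For the field of period $n$, let $\nu_x$ be the spectral measure of $U$ in the state $\delta_x$. Let $\mu$ be a weak limit, along a subsequence, of
\[
\mu_n=\frac1n\sum_{-n/2<x\le n/2}\delta_{x/n}\otimes\nu_x ,
\]
where $\delta_{x/n}$ is a point mass.

For a finite interval $I\subset\Z$, let $U_I$ be the compression of $U$ to $\ell^2(I)$. As $U$ is five-diagonal, the diagonal entries of $U_I^m$ and $U^m$ differ at no more than $4m$ points of $I$. Fix $\rho>1$. Expanding the logarithms in powers of $1/\zeta$ gives, for $|\zeta|=\rho$,
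\[
\log|\det(\zeta-U_I)|=\sum_{x\in I}\int\log|\zeta-w|\,d\nu_x(w)+O_\rho(1).
\]
The eigenvalues of $U_I$ lie in the closed unit disc, so $|\det(z-U_I)|\le|\det(\rho z-U_I)|$ for $z\in\T$. Lemma \ref{lem:det} now yields
\begin{equation}\label{eq:thouless}
0\le\frac1n\log\|T_{nY}(\omega)\|\le\gamma_Y(\rho e^{i\omega})+o(1).
\end{equation}
The error is uniform in $Y$ and $\omega$, by weak convergence and equicontinuity in $\omega$ and in the endpoints of $Y$. This proves \eqref{eq:pos} for $|\zeta|>1$. The case $|\zeta|=1$ follows by monotone convergence as $\rho\downarrow1$. Moreover, \eqref{eq:Dprime} and \eqref{eq:thouless} give
\begin{equation}\label{eq:Dbound}
|\Delta'(\omega)|\le\exp\big(n\gamma(\rho e^{i\omega})+o(n)\big).
\end{equation}

Let $(u,z)\in\supp\mu$ and $\eps>0$. Choose an open neighborhood $Y'\times Z$ of $(u,z)$ on which the continuous functions $\gamma(\rho z')$ and $\gamma_{Y(u')}(\rho z')$ vary by less than $\eps$. This neighborhood has positive $\mu$-measure. Hence there is $\delta>0$ such that, for all large $n$ in the subsequence, some $x$ satisfies $x/n\in Y'$ and $\nu_x(Z)\ge\delta$. The function
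\[
F(k)=\sum_{j:\ e^{i\omega_j(k)}\in Z}|\psi_{j,k}(x)|^2
\]
takes values in $[0,1]$ and has mean $\nu_x(Z)\ge\delta$. Thus $\int_0^{2\pi}|\sin\frac{k-k_0}2|^pF(k)\,dk$ is bounded below by a positive number that depends only on $\delta$ and $p$.

For the waves in this sum, Lemma \ref{lem:bloch} together with \eqref{eq:thouless} and \eqref{eq:Dbound} gives
\begin{align*}
|\psi_{j,k}(0)|^2+|\psi_{j,k}(1)|^2&\ge|\psi_{j,k}(x)|^2\exp\big(-2n(\gamma_{Y(u)}(\rho z)+\eps)-o(n)\big),\\
|\omega_j'(k)|&\ge\Big|\sin\frac{k-k_0}2\Big|\exp\big(-n(\gamma(\rho z)+\eps)-o(n)\big).
\end{align*}
Insert these in \eqref{eq:floquet} for the two initial states $\delta_0$ and $\delta_1$, and add. Since $v_p(\D)\le e^{-cn}$, we get
\[
pc\le p\gamma(\rho z)+2\gamma_{Y(u)}(\rho z)+(p+2)\eps .
\]
Let $\eps\to0$ and then $\rho\downarrow1$.
\end{proof}

\subsection{The lower bounds in Theorem \ref{thm:rate}}

The bound $\kappa_p^-\ge t/(1+r)$ follows from Proposition \ref{prop:max}(c), because $v_p\ge v_1$.

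Now let $c>0$ satisfy $\kappa_p^-(t)<e^{-c}$. For infinitely many $n$ there is a field of period $n'\le n$ with $v_p\le e^{-cn}\le e^{-cn'}$. By Proposition \ref{prop:max}(c), $n'\to\infty$. So Proposition \ref{prop:constraint} applies, and it remains to bound $c$ from above.

\smallskip
\noindent\emph{Part (a).} Let $\mu_Y=\mu(Y\times\cdot\,)$ and $f_Y(m)=m^{-1/2}\int w^m\,d\mu_Y(w)$ for $m\ge1$. For $\rho>1$,
\[
\int\gamma_Y(\rho z)\,d\mu_{Y'}(z)=|Y||Y'|(L+\log\rho)-\re\sum_{m\ge1}\rho^{-m}f_Y(m)\overline{f_{Y'}(m)} .
\]
Taking $Y'=Y$ and using \eqref{eq:pos}, we find $\|f_Y\|^2\le L|Y|^2$, with the norm of $\ell^2(\N)$. Letting $\rho\downarrow1$ then gives
\begin{equation}\label{eq:energy}
\int\gamma_Y\,d\mu_{Y'}=L|Y||Y'|-\re\langle f_Y,f_{Y'}\rangle .
\end{equation}
Write $f=f_{[-1/2,1/2]}$ and $\|f\|=y\sqrt L$, so that $0\le y\le1$.

First integrate \eqref{eq:constraint} with respect to $\mu$ over $[0,a]\times\T$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality, $ca\le La+Lya+O(a^2)$. Letting $a\to0$ gives
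\begin{equation}\label{eq:first}
c\le L(1+y).
\end{equation}
Next integrate \eqref{eq:constraint} over the whole space. Put $Y_+=[0,\frac12]$ and $Y_-=[-\frac12,0]$. The kernel $\log(|z-w|/t)$ is symmetric and $f=f_{Y_+}+f_{Y_-}$, so
\[
\int\gamma_{Y(u)}(z)\,d\mu(u,z)=\frac12\sum_\pm\int\gamma_{Y_\pm}\,d\mu_{Y_\pm}
=\frac12\sum_\pm\Big(\frac L4-\|f_{Y_\pm}\|^2\Big)\le\frac{L-\|f\|^2}4 .
\]
Therefore
\begin{equation}\label{eq:second}
c\le\Big(1+\frac1{2p}\Big)L(1-y^2).
\end{equation}
Use \eqref{eq:first} if $y\le\frac1{2p+1}$, and \eqref{eq:second} otherwise. In both cases $c\le L\big(1+\frac1{2p+1}\big)$, as required.

The last assertion of (a) follows from $\min\{L/3,\log2\}\le1-t$. Indeed, $\log 2\le1-t$ for $t\le1/4$, and $L\le2(1-t)$ for $t\ge1/4$.

\smallskip
\noindent\emph{Part (b).} Put $L'=L+\log2$ and $c=L'-\eta$. We must show that $\eta\ge(p\pi^2-o(1))/(24L)$ as $t\to0$, so we may assume $\eta\le p/L$.

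The support of $\mu$ is compact and projects onto $[-\frac12,\frac12]$, so it contains a point $(0,z_0)$. Put $h(w)=|w+z_0|/2$. Then $|z_0-w|^2=4(1-h(w)^2)$, and \eqref{eq:constraint} at $(0,z_0)$ reads
\begin{equation}\label{eq:eta}
-\frac12\int\log\big(1-h(w)^2\big)\,d\mu(u,w)\le\eta .
\end{equation}
In particular $\eta\ge0$ and $\int h\,d\mu\le\sqrt{2\eta}$. Since $|z-w|\le2h(z)+2h(w)$, Jensen's inequality gives
\[
\gamma(z)\le L'+\log\big(h(z)+\sqrt{2\eta}\big).
\]
Combine this with $\gamma_{Y(u)}\le|u|L'$ and \eqref{eq:constraint}. On $\supp\mu$ we obtain
\[
h(z)\ge e^{-\eta-2|u|L'/p}-\sqrt{2\eta}\ge e^{-2|u|L'/p}-\eta',\qquad \eta'=\eta+\sqrt{2\eta}.
\]
Substituting this in \eqref{eq:eta} gives
\[
\eta\ge-\frac p{2L'}\int_0^{L'/p}\log\big(1-(e^{-s}-\eta')_+^2\big)\,ds .
\]
As $t\to0$ we have $\eta'\to0$, and the integral tends to $-\pi^2/12$ by dominated convergence. This completes the proof of Theorem \ref{thm:rate}. \qed

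\appendix
\section{Auxiliary Lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{lem:bloch}]
(i) Let $z=e^{i\omega}$. The equation $U\psi=z\psi$ is equivalent to the pair $\chi=W\psi$, $V\chi=z\D^{-1}\psi$. Put
\[
\xi_x=\begin{pmatrix}\psi(x)\\ \chi(x)\end{pmatrix}\ \text{ for odd }x,\qquad
\xi_x=\begin{pmatrix}\chi(x)\\ z\overline{d_x}\,\psi(x)\end{pmatrix}\ \text{ for even }x.
\]
A block of $V$ or $W$ maps $(a,a')^\top$ to $(b,b')^\top$ if and only if $(a',b')^\top=H(b,-a)^\top$. So the pair of equations is equivalent to $\xi_{x+1}=e_xH\diag(z,-d_x)\xi_x$, where $e_x=1/d_x$ for odd $x$ and $e_x=1/z$ for even $x$. Since
\begin{equation}\label{eq:HA}
H\diag(z,-d_x)=-ie^{i(\omega+\theta_x)/2}A_x(\omega),
\end{equation}
the recursion in (i) holds with $c_x=-i\exp\big((-1)^{x+1}i(\omega-\theta_x)/2\big)$. The inequalities follow from $\|\xi_x\|^2=|\psi(x)|^2+|\chi(x)|^2$ and the unitarity of the blocks of $W$. These facts also give $\sum_{x=0}^{2n-1}\|\xi_x\|^2=2$.

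(ii) The map $\psi\mapsto\xi_0$ is a bijection from the solutions of $U\psi=z\psi$ onto $\C^2$. The product $e^{ik_0}=c_0\cdots c_{2n-1}$ does not depend on $\omega$. With $\mathcal T=T_{[0,2n)}=T_{[0,n)}^2$, the Bloch condition reads
\begin{equation}\label{eq:mono}
\mathcal T\xi_0=e^{i(k-k_0)}\xi_0 .
\end{equation}
As $\tr\mathcal T=\Delta^2-2$, the first two assertions follow. By analyticity, $\Delta(\omega_j(k))=\pm2\cos\frac{k-k_0}2$ with a fixed sign. Differentiation gives the identity in \eqref{eq:current}.

The remaining bound is a Hellmann--Feynman argument. From $A_x'=\frac i2A_xJ$ and $A_x^*JA_x=J$ we get $\mathcal T^*J\mathcal T'=\frac i2\sum_{x=0}^{2n-1}T_{[0,x)}^*T_{[0,x)}$. Hence $\langle\mathcal T\xi_0,J\mathcal T'\xi_0\rangle=i$. Differentiate \eqref{eq:mono} in $k$ along the branch $j$, and take the inner product with $J\mathcal T\xi_0$. The terms containing $\partial_k\xi_0$ cancel, and we are left with
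\[
\omega_j'(k)=\langle\xi_0,J\xi_0\rangle=\langle\xi_x,J\xi_x\rangle\qquad\text{for all }x.
\]

(iii) Use \eqref{eq:HA} and expand the trace of the product of the matrices $tH\diag(z,-d_x)$. Here $S$ is the set of $x$ at which the second diagonal entry is chosen. For a linear field, the substitution $S\mapsto S+1$ multiplies the coefficient of $z^{n-m}$ by $\alpha^m$. So this coefficient vanishes for $0<m<n$. The constant term is $\prod_x(-\beta\alpha^x)=-\beta^n$.
\end{proof}

The next lemma is the usual invariant cone argument.

\begin{lem}\label{lem:cone}
Let $\mathcal K\subset SU(1,1)$ be a compact set on which $|\tr B|>2$, and let $\eps>0$. There are $\eta,C>0$ with the following property. Let $m_-\le0\le m_+$, and let $B_m\in\mathcal K$ have spectral radius $e^{h_m}$ for $m_-\le m\le m_+$. Suppose that, for $m_-\le m<m_+$,
\[
\|B_{m+1}-B_m\|\le\eta,\qquad \zeta_{m+1}=\tilde B_m\zeta_m,\qquad \tilde B_m\in SU(1,1),\qquad\|\tilde B_m-B_m\|\le\eta .
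\]
Then
\[
\|\zeta_0\|\le C\max\Big\{\|\zeta_{m_+}\|\prod_{0\le m<m_+}e^{\eps-h_m},\ \ \|\zeta_{m_-}\|\prod_{m_-\le m<0}e^{\eps-h_m}\Big\}.
\]
\end{lem}

\begin{proof}
Let $\Pi_m^\pm$ be the spectral projections of $B_m$ for the eigenvalues of modulus $e^{\pm h_m}$, and let $a_m^\pm=\|\Pi_m^\pm\zeta_m\|$. Choose $\delta>0$ such that $e^h-2\delta\ge\max\{e^{h-\eps},e^{-h}+2\delta\}$ for every spectral radius $e^h$ that occurs in $\mathcal K$. The projections are bounded and uniformly continuous on $\mathcal K$. So for small $\eta$,
\[
|a_{m+1}^\pm-e^{\pm h_m}a_m^\pm|\le\delta(a_m^++a_m^-).
\]
If $a_0^+\ge a_0^-$, induction gives $a_{m+1}^+\ge a_{m+1}^-$ and $a_{m+1}^+\ge e^{h_m-\eps}a_m^+$ for $m\ge0$. This yields the first bound, since $\|\zeta_0\|\le2a_0^+$. If $a_0^-\ge a_0^+$, the same argument for the inverse matrices, run backwards from $0$, yields the second.
\end{proof}

\begin{lem}\label{lem:det}
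For a finite interval $I\subset\Z$ and $z=e^{i\omega}$,
\[
|\det(z-U_I)|=t^{|I|+1}|(T_I(\omega)H)_{11}| .
\]
Consequently $\|T_I(\omega)\|\le2\|H\|\,t^{-|I|-1}|\det(z-U_I)|$.
\end{lem}

\begin{proof}
For finite $S\subset\Z$, the Cauchy--Binet formula gives $\det(VW)_{S,S}=\sum_{S'}\det V_{S,S'}\det W_{S',S}$. A term vanishes unless $S$ and $S'$ have equally many elements in every pair $\{x,x+1\}$. For finite sets this forces $S'=S$. Hence $\det(VW)_{S,S}=r^{|\partial S|}$, with the boundary now taken in $\Z$. It follows that
\[
\det(z-U_I)=\sum_{S\subset I}r^{|\partial S|}z^{|I|-|S|}\prod_{x\in S}(-d_x).
\]
This is the $(1,1)$ entry of the ordered product of the matrices $tH\diag(z,-d_x)$, $x\in I$, multiplied on the right by $tH$. Now use \eqref{eq:HA}.
\end{proof}

\section{A Proof of Proposition \ref{prop:max}}\label{app:max}

(a) At $k=k_0+\pi$ all $2n$ quasienergies are zeros of $\Delta$, each of multiplicity at most two. So $P$ has $n$ distinct zeros $z_1,\dots,z_n$ on $\T$. By \eqref{eq:current}, the corresponding speeds $n|\omega_j'|$ equal $nt^n/|P'(z_i)|$. Hadamard's inequality for the Vandermonde matrix gives
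\[
\prod_i|P'(z_i)|=\prod_{i\ne j}|z_i-z_j|\le n^n .
\]
Equality holds only if the rows are orthogonal, that is, if all $z_i^n$ coincide. Thus $v_{\max}\ge t^n$, and equality forces $P(z)-z^n$ to be constant.

Conversely, suppose that it is constant. Then $\Delta(\omega)=\pm2t^{-n}\sin(n(\omega-\omega_*)/2)$ for some $\omega_*$. With $y=(k-k_0)/2$, Lemma \ref{lem:bloch}(ii) gives, for every $j$,
\begin{equation}\label{eq:linearspeed}
n|\omega_j'(k)|=\frac{t^n|\sin y|}{\sqrt{1-t^{2n}\cos^2y}}\le t^n .
\end{equation}

(b) Linear fields give equality for every $t$, by (a) and Lemma \ref{lem:bloch}(iii). Since $\sum_j|\langle\psi_{j,k},\Psi_0\rangle|^2=1$, the velocity $v_1(\D,\Psi_0)$ is the mean of \eqref{eq:linearspeed} over $k$. This mean is $\frac2\pi\arcsin(t^n)$.

Conversely, suppose that equality holds for every $t$. The coefficients of $P$ are polynomials in $r$, so $P(z)=z^n+\prod_x(-d_x)$ for all real $r$. At $r=1$ we have $P(z)=\prod_x(z-d_x)$. Hence the $d_x$ are the $n$ distinct vertices of a regular polygon, which settles $n\le2$. For $n\ge3$, differentiate \eqref{eq:P} in $r$ at $r=1$ to get
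\[
\sum_{x}(d_x+d_{x+1})\prod_{y\ne x,x+1}(z-d_y)=0 .
\]
At $z=d_x$ only two terms remain, and they give
\[
0=(d_x+d_{x+1})(d_x-d_{x-1})+(d_{x-1}+d_x)(d_x-d_{x+1})=2(d_x^2-d_{x-1}d_{x+1}).
\]
So $d_{x+1}/d_x$ is constant. It is a primitive $n$-th root of unity, because the $d_x$ are distinct within a period.

(c) By \eqref{eq:Dprime}, $|\Delta'|\le n\|H\|^n=n\big((1+r)/t\big)^n$. Then \eqref{eq:current} gives
\[
n|\omega_j'(k)|\ge\Big(\frac t{1+r}\Big)^n\Big|\sin\frac{k-k_0}2\Big|
\]
for every $j$. Inserting this in \eqref{eq:floquet} completes the proof. \qed

\end{document}
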